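\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cy}{\#\mathrm{cy}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Partitions of large genus:\\ their census, and why it has no Harer--Zagier solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of set partitions of given type and genus, uniformly in a range that contains almost all partitions. The number of faces of a partition of $n$ points is distributed, up to parity, like the number of cycles of a permutation of $n/D$ letters, where $D$ is an explicit transcendental function of the type. The proof reads the partition point by point and expresses the rate at which faces close through a Fredholm determinant. It follows that the census by genus lacks the exact solutions known for maps. Partitions into parts of size $d\ge3$ have no formula of Harer--Zagier type. For positive weights on finitely many sizes, at least two of them larger than $1$, the all-genus generating function satisfies no algebraic differential equation. We also show that for polynomial weights of degree at least $3$ the topological recursion does not apply, which answers a question of Zuber.
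\end{abstract}

\section{Introduction}

\subsection{Type, genus and the counting problem}
A partition of $\{1,\dots,n\}$ with $\alpha_k$ parts (or blocks) of size $k$ has {\it type} $[\alpha]=[1^{\alpha_1}2^{\alpha_2}\cdots]$. It has $|\alpha|=\sum_k\alpha_k$ parts, and there are
\[ C_{n,[\alpha]}=\frac{n!}{\prod_k\alpha_k!\,(k!)^{\alpha_k}} \]
partitions of that type. Let $\sigma=(1,2,\dots,n)$, and let $\tau$ be the permutation whose cycles are the parts, written in increasing order. The number of {\it faces} $f$ and the {\it genus} $g$ are
\begin{equation}\label{genus}
f=\cy(\sigma^{-1}\tau),\qquad 2g=n+1-|\alpha|-f .
\end{equation}
The problem is to find the number $C^{(g)}_{n,[\alpha]}$ of partitions of type $[\alpha]$ and genus $g$.

Kreweras \cite{Krew} solved it in genus $0$. Zuber \cite{Z}, building on Cori and Hetyei \cite{CH}, solved it in genus $1$ and $2$. Partitions into pairs \cite{WL,HZ} and into two parts \cite{CZ} have been counted in every genus. If the cycles of $\tau$ need not be increasing, one counts permutations, and there are closed formulae in all genera \cite{Zag,St,Hock,KK}. The increasing order breaks the invariance under conjugation on which these formulae rest.

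Partitions of bounded genus are rare: a typical partition has few faces. For pairs, the typical genus was found by Linial and Nowik \cite{LN}, and Chmutov and Pittel \cite{CP1} proved a local limit theorem. See \cite{Gam,CP2} for other conjugation invariant models. Here we treat general types. Suppose that all parts have size between $2$ and $d$, and put
\begin{equation}\label{defD}
w_k=\frac{k\alpha_k}{n},\qquad
Q(r)=\sum_{k=2}^d w_k\sum_{j=0}^{k-2}\frac{(k-1)!}{(k-1-j)!}\,r^{d-2-j},\qquad
D=\prod_{Q(r)=0}\frac{e^r-1}{r}.
\end{equation}
The polynomial $Q$ is monic of degree $d-2$. Roots are repeated according to multiplicity, and a zero root contributes $1$. Let $\rho_M(j)$ be the proportion of permutations of $M$ letters that have $j$ cycles. Our main result, Theorem \ref{T1}, is that
\begin{equation}\label{main}
C^{(g)}_{n,[\alpha]}=\big(2+O(n^{-1/50})\big)\;\rho_{\lceil n/D\rceil}(f)\;C_{n,[\alpha]},
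\end{equation}
uniformly for $d\le n^{1/50}$ and $1\le f\le n^{1/50}$.

\subsection{The question of exact solvability}
Give a part of size $k$ the weight $y\kappa_k$, and set
\begin{equation}\label{defZ}
W(x)=\sum_k\kappa_kx^k,\qquad
Z(x,y;\epsilon)=1+\sum_{n\ge1}\sum_{[\alpha],\,g}C^{(g)}_{n,[\alpha]}\,\epsilon^g\,y^{|\alpha|}x^n\prod_k\kappa_k^{\alpha_k}.
\end{equation}
This generating function (GF) interpolates between the expansions of moments in free cumulants ($\epsilon=0$) and in ordinary cumulants ($\epsilon=1$) \cite{Z}.

For permutations and polynomial $W$, the analogous problem is solvable in three senses. There are formulae of Harer--Zagier type \cite{HZ,KK}. The GF satisfies a linear differential equation in $x$ \cite{CD}. Finally, it is computed by the topological recursion \cite{EO,Hock}. Zuber \cite{Z} and Hock \cite{Hock} asked whether such a recursion also governs partitions.

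For partitions into pairs all three properties hold, and $D=1$. For larger parts we shall see that the exponentials in (\ref{defD}) obstruct the first two (Theorems \ref{T2} and \ref{T3}). Theorem \ref{T3} also excludes nonlinear equations, like those known for maps \cite{CC}. The third property fails by a separate, short argument (Theorem \ref{T4}).

\subsection{Singletons}
Inserting a singleton changes neither $f$ nor $g$. Hence \cite[sect.~1.3]{Z}, if $[\alpha]$ has no singleton and $\hat Z$ is the GF at $\kappa_1=0$,
\begin{equation}\label{single}
C^{(g)}_{n+r,[1^r,\alpha]}=\binom{n+r}{r}C^{(g)}_{n,[\alpha]},\qquad
Z(x,y;\epsilon)=\frac1{1-y\kappa_1x}\,\hat Z\Big(\frac{x}{1-y\kappa_1x},y;\epsilon\Big).
\end{equation}
In sect.~\ref{S2} and \ref{S3} all parts therefore have size between $2$ and $d$.

\section{Reading a partition point by point}\label{S2}
We describe a uniform partition of type $[\alpha]$ by a random process in which the faces close one at a time.

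\subsection{Words and reduced permutations}
Give the blocks distinct names. Label the points of a block $b$ of size $k$ by $(b,1),\dots,(b,k)$, and let $\tau$ permute them cyclically in this order. Draw a uniform word of length $n$ in which each name occurs as many times as its block has points. Put $x_i=(b,j)$ if the $i$-th letter is the $j$-th occurrence of $b$, and $\sigma=(x_1,\dots,x_n)$. Identifying $x_i$ with its {\it position} $i$ gives a uniform partition of type $[\alpha]$, with its permutations $\sigma$ and $\tau$. Write $\phi=\sigma^{-1}\tau$.

At time $i$ we have read $x_1,\dots,x_i$. The set $U_i$ of unread points has
\[ t=n-i \]
elements. The next point is the first unread point of some block. A block with $k$ unread points is chosen with probability $k/t\le d/t$.

Let $\phi_i$ be obtained by erasing $x_1,\dots,x_{i-1}$ from the cycles of $\phi$. Then $\gamma_i=\sigma\phi_i$ maps $U_i\cup\{x_i\}$ onto $U_i\cup\{x_1\}$. The value $\gamma_i(v)$ is the first of the points
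\begin{equation}\label{path}
\tau v,\ \tau\phi v,\ \tau\phi^2v,\ \dots
\end{equation}
that lies outside $\{x_2,\dots,x_i\}$, so $\gamma_i$ is known at time $i$. Writing $*$ for the argument $x_i$ and for the value $x_1$, we regard $\gamma_i$ as a permutation of $U_i\cup\{*\}$. Initially $\gamma_1=\tau$.

Let $v=x_{i+1}$. Erasing $x_i$ redirects $\gamma_i^{-1}(v)$ to $\gamma_i(*)$, and the argument $v$ is then renamed $*$. In cycle notation, with possibly empty strings $A$ and $B$, the passage from $\gamma_i$ to $\gamma_{i+1}$ is
\begin{equation}\label{rule}
(*\,A)(v\,B)\to(*\,B\,A)\qquad\text{or}\qquad(*\,A\,v\,B)\to(*\,B)(A).
\end{equation}
A cycle of $\phi$ disappears exactly when $\phi_i$ fixes $x_i$, that is, when $v=\gamma_i(*)$. We then say that a face {\it closes}, and we call $z_i=\gamma_i(*)$ the {\it target}.

By (\ref{path}), a target other than $*$ is the image under $\tau$ of a point already read. It is thus the first unread point of its block. Let $\omega_i$ be the number of unread points of that block, with $\omega_i=0$ if $z_i=*$. Given the past, a face closes with probability
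\begin{equation}\label{hazard}
h_i=\omega_i/t\le d/t .
\end{equation}
Since $f-1$ is the total number of closings, we have the crude bound
\begin{equation}\label{crude}
\E N^f\le N\prod_{t<n}\Big(1+\frac{(N-1)d}{t}\Big)\le N(en)^{(N-1)d}\qquad(N\ge1).
\end{equation}

\subsection{Glossary}
Until the end of sect.~\ref{S3}, $n$ is large, $d\le q$, and
\[ q=n^{1/50},\qquad m=\lfloor q^8\rfloor,\qquad L=\lfloor q^{10}\rfloor,\qquad n_1=n-\lfloor nq^{-6}\rfloor. \]
Implied constants are absolute unless stated otherwise. A quantity is {\it negligible} if it is at most $n^{O(1)}e^{-q^3}$ in absolute value. A property holds {\it almost always} if it fails with negligible probability. A word is {\it good} if its last $m$ letters are distinct. Whether it is good is known at time $n-m$.

We use two standard inequalities.
\begin{itemize}
\item[(I)] If $X_1,X_2,\dots$ is an adapted sequence with values in $[0,b]$, then almost always $\sum X_j\le2\sum\E[X_j\mid\text{past}]+bq^3$. This follows from $e^x\le1+2x$ on $[0,1]$ and Markov's inequality.
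\item[(II)] If a function of the word changes by at most $b$ when two letters are exchanged, then almost always it is within $b\sqrt{2nq^3}$ of its mean (Azuma--Hoeffding).
\end{itemize}

\subsection{A walk on the circle and the constant $D$}
The search (\ref{path}) has the following continuous analogue on $\mathbb R/\mathbb Z=[0,1)$. From a point $a$, choose $k$ with probability $w_k$, throw $k-1$ independent uniform points, and move to the first of them that follows $a$. The transition density is
\[ K(a,b)=\sum_kw_k(k-1)\big(1-\{b-a\}\big)^{k-2}, \]
where $\{\cdot\}\in[0,1)$ is the fractional part. Start at $s\in(0,1)$ and stop at the first step that lands in $(s,1)$. Let $l$ be the number of steps, let $\omega$ be the number of points of the last throw that lie in $(s,1)$, and put $\bar\omega(s)=\E\omega$.

\begin{lemma}\label{L1}
We have $\E l\le1/(1-s)$, $\ 0\le\bar\omega(s)-1\le d^2(1-s)$, and
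\[ \int_0^1\frac{\bar\omega(s)-1}{1-s}\,ds=-\log D . \]
In particular $e^{-d^2}\le D\le1$.
\end{lemma}

\begin{proof}
The density $G$ of visits to $(0,s)$ is the minimal nonnegative solution of
\[ G(b)=K(s,b)+\int_0^sG(a)K(a,b)\,da . \]
For $b<s<a$ we have $K(s,b)\le K(a,b)$. Also $\int_0^1K(a,b)\,da=1$. So the constant $1/(1-s)$ is a supersolution, and $\E l=1+\int_0^sG\le1/(1-s)$. Each throw has on average at most $d^2(1-s)^2$ pairs of points in $(s,1)$. Wald's identity then gives the bound on $\bar\omega-1$.

A step made from $a\le s$ contributes $\sum_kw_k(k-1)(1-s)(1-s+a)^{k-2}=(1-s)K(a,s)$ to $\bar\omega(s)$. Therefore
\begin{equation}\label{traces}
\int_0^S\frac{\bar\omega(s)}{1-s}\,ds=\sum_{j\ge1}\frac{\theta_j(S)}{j},\qquad
\theta_j(S)=\int_{(0,S)^j}K(a_1,a_2)\cdots K(a_j,a_1)\,da ,
\end{equation}
where $s$ plays the role of the largest of $a_1,\dots,a_j$. Consider the Fredholm determinant
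\[ \Delta(S,\zeta)=\sum_{j\ge0}\frac{(-\zeta)^j}{j!}\int_{(0,S)^j}\det\big(K(a_p,a_{p'})\big)\,da
=\exp\Big(-\sum_{j\ge1}\theta_j(S)\frac{\zeta^j}{j}\Big). \]
The first series is entire in $\zeta$ by Hadamard's inequality. For $S<1$ the second converges at $\zeta=1$, so (\ref{traces}) equals $-\log\Delta(S,1)$.

For $S=1$ we use Fourier series. Let $\hat K_\nu=\int_0^1K(a,0)e^{-2\pi\mathrm i\nu a}da$. Then $\hat K_0=1$, and integration by parts gives
\[ 1-\hat K_\nu=\frac{Q(2\pi\mathrm i\nu)}{(2\pi\mathrm i\nu)^{d-2}}\qquad(\nu\ne0). \]
For $j\ge2$ we have $\theta_j(1)=\sum_\nu\hat K_\nu^j$. Because of the jump of $K$, the symmetric sum $\sum_\nu\hat K_\nu$ is $\frac12(\theta_1(1)+w_2)$. Thus, with symmetric products,
\[ \Delta(1,\zeta)=e^{-\zeta(\theta_1(1)-w_2)/2}\prod_\nu(1-\zeta\hat K_\nu). \]
Now $\theta_1(1)-w_2=\sum_{k\ge3}(k-1)w_k$ is minus the sum of the roots of $Q$. Hence $\Delta(1,1)=0$ and
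\[ -\partial_\zeta\Delta(1,1)=\prod_{Q(r)=0}e^{r/2}\prod_{\nu\ge1}\Big(1+\frac{r^2}{4\pi^2\nu^2}\Big)=D . \]

The determinants in the first series for $\Delta$ are invariant under rotation. Restricting one variable to $(1-\eta,1)$ therefore multiplies their integral over $(0,1)^j$ by $\eta$. For fixed $w$, inclusion-exclusion gives
\[ \Delta(1-\eta,1)=\Delta(1,1)-\eta\,\partial_\zeta\Delta(1,1)+O_w(\eta^2)=\eta D+O_w(\eta^2). \]
So $\exp\big(-\int_0^S\frac{\bar\omega-1}{1-s}ds\big)=\Delta(S,1)/(1-S)$ tends to $D$ as $S\to1$.
\end{proof}

\section{From the closing of faces to the census \dots}\label{S3}
We first show that almost always
\begin{equation}\label{comp}
\sum_{i<n-m}h_i=\lambda+O(q^{-3}),\qquad\lambda=\log\frac{n}{Dm}.
\end{equation}
This determines the law of the number of faces closed before the last $m$ points. Those points are then handled by an exact formula.

\subsection{The first points}
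Let $i<n_1$, so that $t\ge nq^{-6}$. In terms of positions, the target is found by setting $a_0=i$ and $a_{j+1}=\tau(a_j)-1$, until $\tau(a_j)\notin\{2,\dots,i\}$. Let $l_i$ be the number of applications of $\tau$.

We couple the first $L$ steps of this search with the walk started at any $s\in[i/n,(i+1)/n]$. Reveal the blocks of $a_0,a_1,\dots$ in turn. If $a_j$ is not in a block already revealed, the size of its block has law $w$, up to $O(dL/n)$ in total variation. The other positions of that block are uniform among the free ones, and we couple them with the numbers $\lceil nu\rceil$, where $u$ runs over the thrown points.

Outside an event of probability $O(d^2L^2/n)$, all these choices agree, and each thrown point is at distance more than $3/n$ from $0$, from $s$ and from the other thrown points. Then every $a_j$ lies in a new block and the cyclic orders agree. So the events $l_i\le L$ and $l\le L$ coincide, and on them $\omega_i=\omega$. With Lemma \ref{L1} and Markov's inequality, this gives
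\[ d\,\P(l_i>L)+\big|\E[\omega_i;\,l_i\le L]-\bar\omega(s)\big|=O\Big(\frac{dn}{tL}+\frac{d^3L^2}{n}\Big). \]
Divided by $t$ and summed over $i<n_1$, the right side is $O(q^{-3})$. Put
\[ \Sigma_1=\sum_{i<n_1}h_i\,\mathbf 1_{l_i\le L},\qquad\Sigma_2=\sum_{i<n_1}\frac dt\,\mathbf 1_{l_i>L}. \]
Then $\sum_{i<n_1}h_i$ lies between $\Sigma_1$ and $\Sigma_1+\Sigma_2$. We have $\E\Sigma_2=O(q^{-3})$ and, by Lemma \ref{L1},
\[ \E\Sigma_1=\int_0^{n_1/n}\frac{\bar\omega(s)}{1-s}\,ds+O(q^{-3})=\log\frac{n}{D(n-n_1)}+O(q^{-3}). \]

An exchange of two letters alters two blocks, which occupy at most $2d$ positions. It affects the $i$-th term of $\Sigma_1$ or $\Sigma_2$ only if one of $i,\phi(i),\dots,\phi^{L-1}(i)$ is such a position. This happens for at most $2dL$ values of $i$. So (II) applies with $b=2d^2Lq^6/n\le2q^{-32}$, and the deviations are $O(q^{-5})$. Thus almost always
\begin{equation}\label{early}
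\sum_{i<n_1}h_i=\log\frac{n}{D(n-n_1)}+O(q^{-3}).
\end{equation}

\subsection{The later points}
By (\ref{rule}), a cycle of $\gamma_i$ that avoids $*$ is either an untouched block or a cycle $(A)$ split off earlier. At each step, at most $j$ choices of $v$ split off a cycle of length between $1$ and $j$. By (I), almost always at most $2jd\log(en)+q^3$ such cycles are ever created. Take $j=1$ and $j=\lfloor q^3\rfloor$. As there are no singletons, we find that almost always:
\begin{itemize}
\item[(a)] every $\gamma_i$ has at most $2q^3$ fixed points;
\item[(b)] if the word is good, $\gamma_{n-m}$ has at most $3q^5$ cycles.
\end{itemize}
For (b), note that no block is then untouched, and that at most $q^5$ of the cycles avoiding $*$ are longer than $q^3$.

Let $E_i\subset U_i\cup\{*\}$ be sets that are known at time $i$ and decrease with $i$. By (\ref{rule}), $z_{i+1}=\gamma_i(x_{i+1})$ unless $\gamma_i$ fixes $x_{i+1}$. So whenever $\gamma_i$ satisfies (a),
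\begin{equation}\label{hit}
\P(z_{i+1}\in E_{i+1}\mid x_1,\dots,x_i)\le\frac dt\big(|E_i|+2q^3\big).
\end{equation}
We use this twice.

First let $E_i$ consist of $*$ and of the unread points that share their block with another unread point. If $z_i\notin E_i$, then $h_i=1/t$. Read the last $t\le n/2$ letters backwards. Each repeats a previous one with conditional probability at most $2dt/n$. By (I), almost always $|E_i|=O(dt^2/n+q^3)$ for all such $t$. Then (\ref{hit}) and (I) give, almost always,
\[ \sum_{n_1\le i<n-m}\Big|h_i-\frac1t\Big|\le\sum_{n_1\le i<n-m}\frac dt\,\mathbf 1_{z_i\in E_i}
=O\Big(d^3q^{-6}+\frac{d^2q^3}{m}\Big)=O(q^{-3}). \]
Together with (\ref{early}), this proves (\ref{comp}).

Secondly, let $E_i$ be the set of unread points of one block $b$, so that $|E_i|\le d$. The same argument, over all $i<n-m$, shows that almost always
\begin{equation}\label{oneblock}
\sum_{i<n-m}\frac1t\,\mathbf 1_{z_i\in b}=O(q^{-3}).
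\end{equation}

\subsection{The number of closings}
We need a Poisson approximation with a small {\it relative} error. The method, an embedding in a Poisson process, is classical; see \cite{Fr}.

\begin{lemma}\label{L2}
Consider a finite adapted sequence of events with conditional probabilities $h_i$. Suppose that $\sum h_i^2=O(q^{-6})$, and that almost always $\sum h_i=\lambda+O(q^{-3})$, with $\lambda\ge1$ deterministic. For $0\le j\le q$, the probability that exactly $j$ of the events occur is $(1+O(1/q))\,e^{-\lambda}\lambda^j/j!$, up to a negligible term.
\end{lemma}

\begin{proof}
Let $T_1,T_2,\dots$ be independent exponential variables of mean $1$. A clock advances by $-\log(1-h_i)$ at step $i$. The $r$-th occurrence takes place at the step where the clock passes $T_r$, and the clock is then reset to zero. The rest of each step is drawn from its conditional law. By lack of memory, this builds the process with the correct law.

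The total advance is almost always $\lambda+O(q^{-3})$, and each reset discards an excess $O(q^{-3})$. Put $\Gamma_j=T_1+\dots+T_j$ and $\lambda_\pm=\lambda\pm cq^{-2}$, with $c$ a large constant. Up to a negligible event,
\[ \{\Gamma_j\le\lambda_-,\ \Gamma_{j+1}>\lambda_+\}\subset\{j\text{ occurrences}\}\subset\{\Gamma_j\le\lambda_+,\ \Gamma_{j+1}>\lambda_-\}. \]
The left event has probability $e^{-\lambda_+}\lambda_-^j/j!$. The right one has probability at most $e^{-\lambda_-}\lambda_+^j/j!$.
\end{proof}

Let $f'$ be the number of faces closed by time $n-m$. Lemma \ref{L2} applies to $f'$, by (\ref{hazard}) and (\ref{comp}).

It also applies after conditioning on the event that two given positions among the last $m$ carry a given letter $b$. Indeed this event has probability at least $n^{-2}$, so negligible events stay negligible. The probabilities $h_i$ become $(\omega_i-2\cdot\mathbf 1_{z_i\in b})/(t-2)$, and by (\ref{oneblock}) they still satisfy (\ref{comp}). These events cover the words that are not good, and their probabilities sum to at most $dm^2/n\le q^{-33}$. Hence, for $j\le q$ and up to a negligible term,
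\begin{equation}\label{pois}
\P(f'=j,\ \text{good})=(1+O(1/q))\,e^{-\lambda}\lambda^j/j!\,.
\end{equation}

\subsection{The last points}
Put $M=m+1$. In a good word, given the past, the last $m$ points come in uniform order. So $\sigma'=(*,x_{n-m+1},\dots,x_n)$ is a uniform $M$-cycle, and $f-f'=\cy(\sigma'^{-1}\gamma_{n-m})$. We use the following formula of Stanley \cite[Theorem 3.1]{St}; see also \cite{Zag}. If $\gamma$ has cycle lengths $l_1,\dots,l_c$, then
\begin{equation}\label{stanley}
\E N^{\cy(\sigma'^{-1}\gamma)}=\sum_{r=0}^mb_r\binom{N+m-r}{M},\qquad\sum_rb_r\zeta^r=\frac{\prod_{i=1}^c(1-\zeta^{l_i})}{1-\zeta}.
\end{equation}

\begin{lemma}\label{L3}
If $c\le3q^5$, $1\le j\le q$ and $j\equiv M+c+1\pmod2$, then
\[ \P\big(\cy(\sigma'^{-1}\gamma)=j\big)=(2+O(1/q))\,\rho_M(j). \]
\end{lemma}

\begin{proof}
Recall that $\sum_j\rho_M(j)N^j=\binom{N+m}{M}$. The terms $r=0$ and $r=m$ of (\ref{stanley}) each contribute $\rho_M(j)$ to the coefficient of $N^j$. For the other terms we have $|b_r|=|b_{m-r}|\le\binom{c+r}{r}$ and
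\[ \binom{N+m-r}{M}=\frac{(-1)^rN}{M\binom mr}\prod_{i=1}^{m-r}\Big(1+\frac Ni\Big)\prod_{i=1}^{r}\Big(1-\frac Ni\Big). \]
The number $M\rho_M(j)$ is the elementary symmetric function $e_{j-1}$ of $1,\frac12,\dots,\frac1m$. For $1\le k\le q$ we have $ke_k\ge e_{k-1}\sum_{i=k}^m1/i\ge e_{k-1}$, so $\rho_M(j-k)\le q^k\rho_M(j)$. For $1\le r\le m/2$, the terms $r$ and $m-r$ therefore each contribute at most
\[ \rho_M(j)\prod_{i=1}^r\frac{(c+i)(1+q/i)}{m+1-i} \]
in absolute value. The factor $i=1$ is $O(q^{-2})$. The factors with $i\le m/4$ are at most $\frac12$, and the others are at most $1+O(q^{-2})$. The sum over $r$ is thus $O(q^{-2})\rho_M(j)$.
\end{proof}

\subsection{The census in large genus}
Let $1\le j\le q$ have the parity that (\ref{genus}) imposes on $f$. Given the past, $j-f'$ then has the same parity as $f-f'$, which is the one required in Lemma \ref{L3}. By (b), (\ref{pois}) and that lemma, up to a negligible term,
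\begin{equation}\label{conv}
\P(f=j,\ \text{good})=(2+O(1/q))\sum_{i=0}^{j-1}e^{-\lambda}\frac{\lambda^i}{i!}\,\rho_M(j-i).
\end{equation}

Put $n_*=\lceil n/D\rceil$. The number of cycles of a uniform permutation of $n_*$ letters is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1{n_*}$. The first $M$ of them have a sum of law $\rho_M$. Lemma \ref{L2} applies to the others, with the same $\lambda$. So the sum in (\ref{conv}) is $(1+O(1/q))\rho_{n_*}(j)$, up to a negligible term.

To remove the condition of goodness, consider the $n$ rotations of the word. They have the same law and the same $f$. At most $mY$ of them fail to be good, where $Y$ counts the positions $a$ for which $\tau(a)$ is at most $m$ places ahead of $a$. We have $\E Y\le2dm$, and (II) with $b=2d$ gives $Y=O(q^{28})$ almost always. Averaging over rotations, we get
\[ \P(f=j,\ \text{not good})\le O(q^{-14})\,\P(f=j)+\text{negligible}. \]
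Finally, Lemma \ref{L1} gives $\rho_{n_*}(j)\ge1/(n_*(j-1)!)\ge e^{-2q^2}$, so all negligible terms are absorbed in the relative error. We have proved:

\begin{theorem}\label{T1}
Let $[\alpha]$ be a type of size $n$ whose parts all have size between $2$ and $n^{1/50}$. Let $g$ be an integer such that $f=n+1-|\alpha|-2g$ lies between $1$ and $n^{1/50}$. With $D$ as in (\ref{defD}),
\[ C^{(g)}_{n,[\alpha]}=\big(2+O(n^{-1/50})\big)\,\rho_{\lceil n/D\rceil}(f)\,C_{n,[\alpha]} \]
as $n\to\infty$, uniformly in $[\alpha]$ and $g$.
\end{theorem}

\subsection{Examples and first consequences}

\subsubsection{Partitions with one face}
Since $\rho_M(1)=1/M$, when $n-|\alpha|$ is even the number of partitions of maximal genus is asymptotic to $(2D/n)\,C_{n,[\alpha]}$. The first constants are
\begin{center}
\begin{tabular}{c|c|c}
type & $Q(r)$ & $D$\\ \hline
$[2^p]$ & $1$ & $1$\\
$[3^p]$ & $r+2$ & $(1-e^{-2})/2$\\
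$[2^{\alpha_2}3^{\alpha_3}]$ & $r+2w_3$ & $(1-e^{-2w_3})/(2w_3)$\\
$[4^p]$ & $r^2+3r+6$ & $\big(1-2e^{-3/2}\cos(\sqrt{15}/2)+e^{-3}\big)/6$
\end{tabular}
\end{center}
For pairs the exact proportion is $2/(n+2)$ \cite{HZ}. For triples, the series of \cite{Z} give the proportions $1/10$ at $n=6$ and $22/280$ at $n=9$. Multiplied by $n+2$ these are $0.800$ and $0.864$, while the limit is $1-e^{-2}\approx0.865$.

\subsubsection{The typical genus}
If $d=O(\log n)$, then $\log(n/D)=O(\log^2n)$. Summing Theorem \ref{T1} over $g$ shows that its range contains a fraction $1-o(1)$ of the partitions of type $[\alpha]$. Their genus is asymptotically normal, centred at $\frac12(n-|\alpha|-\log(n/D))$ and with variance $\frac14\log(n/D)$. Almost all partitions of $n$ points have $o(n)$ singletons and all parts of size $O(\log n)$ \cite{Sach}. So Theorem \ref{T1} and (\ref{single}) cover almost all partitions.

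\subsubsection{The face polynomial}
Fix $d$ and a real $N\ge1$. Then, uniformly in the type,
\begin{equation}\label{mom}
\E N^f\sim\frac{(n/D)^{N-1}}{\Gamma(N)} .
\end{equation}
Indeed the values $f>q$ contribute at most $2^{-q}\,\E(2N)^f=o(1)$ by (\ref{crude}), and the same holds under the law $\rho_{n_*}$. The sum of $2\rho_{n_*}(j)N^j$ over one parity is $\binom{n_*-1+N}{n_*}\pm\binom{n_*-1-N}{n_*}$, which is asymptotic to $n_*^{N-1}/\Gamma(N)$.

\section{\dots\ and to the absence of exact solutions}

\subsection{Formulae of Harer--Zagier type}
Let $H_p(N)$ be the sum of $N^f$ over the partitions of type $[d^p]$. For $d=2$ the Harer--Zagier formula is
\[ H_p(N)=(2p-1)!!\sum_j2^{j-1}\binom p{j-1}\binom Nj , \]
and $N\big(H_p(N+1)-H_p(N-1)\big)=2(p+1)H_p(N)$. More generally, by a theorem of Wilf and Zeilberger \cite{WZ}, any finite multiple sum of a proper hypergeometric term, with natural boundaries, satisfies a recurrence
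\begin{equation}\label{rec}
\sum_{j=0}^JP_j(p,N)\,H_p(N+j)=0
\end{equation}
with polynomials $P_j$ that are not all zero.

Let $d\ge3$, and suppose that (\ref{rec}) holds for all large integers $p$ and $N$. Applying a suitable $\mathbb Q$-linear form $\mathbb C\to\mathbb Q$ to the coefficients, we may assume that they are rational. Fix a large integer $N$ for which the $P_j(\cdot,N)$ are not all zero. By (\ref{mom}), as $p\to\infty$,
\[ \frac{H_p(N+j)}{H_p(N)}\sim\frac{(dp/D)^j}{N(N+1)\cdots(N+j-1)}. \]
The terms of (\ref{rec}) for which $j+\deg_pP_j(\cdot,N)$ is maximal must cancel. This makes $1/D$ a root of a nonzero rational polynomial.

But $D$ is transcendental. The roots $r$ of $Q$ are algebraic and nonzero, and there is at least one. In the group algebra of $(\overline{\mathbb Q},+)$ over $\overline{\mathbb Q}$, which is an integral domain, the element $\prod_r([r]-[0])$ is nonzero. Its coefficients sum to zero, so it is not a multiple of $[0]$. By the Lindemann--Weierstrass theorem, the map $[r]\mapsto e^r$ is injective on this algebra. Hence $\prod_r(e^r-1)$ is not algebraic. This contradiction proves:

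\begin{theorem}\label{T2}
For $d\ge3$, the face polynomials $H_p(N)$ of partitions into parts of size $d$ satisfy no recurrence (\ref{rec}). In particular they are not given by a hypergeometric multiple sum of the above kind.
\end{theorem}

\subsection{Differential equations}
Let $W$ be a polynomial of degree $d$ with nonnegative coefficients, at least two of $\kappa_2,\dots,\kappa_d$ being positive. Let $\epsilon=N^{-2}$ with $N>1$. Suppose that $Z$ satisfies an algebraic differential equation in $x$, with coefficients in $\mathbb C[x,y]$. We shall derive a linear differential equation for a power of $D$, and then show that none exists. The linearization is in the spirit of Bender's treatment of divergent series \cite{Ben}.

By (\ref{single}) we may assume $\kappa_1=0$. Write
\[ F=N\,Z(Nx,y/N;\epsilon)=\sum_nF_n(y)x^n . \]
For $n\ge1$, $F_n$ is the sum of $N^f\prod_k(y\kappa_k)^{\alpha_k}$ over the partitions of $n$ points. Let $B_n$ be the same sum without $N^f$, with $B_0=1$. Put
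\[ V(s)=\sum_k\kappa_k\frac{s^k}{k!},\qquad\sum_nB_n\frac{s^n}{n!}=e^{yV(s)},\qquad\Phi(s,y)=\sum_nF_n\frac{s^n}{n!}. \]

\paragraph{(i) The limit of many parts.}
For $s,y>0$, the function $e^{-yV}\Phi$ is the mean of $N^f$ when the $\alpha_k$ are independent Poisson variables with means $y\kappa_ks^k/k!$. Let $D(s)$ be the constant (\ref{defD}) for $w_k=\kappa_ks^{k-1}/((k-1)!\,V'(s))$. By (\ref{mom}), $F_n=O((n+1)^{N-1}B_n)$ uniformly in $y>0$, and
\begin{equation}\label{limit}
y^{1-N}e^{-yV(s)}\Phi(s,y)\longrightarrow\psi(s)=\frac{\big(sV'(s)/D(s)\big)^{N-1}}{\Gamma(N)}\qquad(y\to\infty).
\end{equation}
The convergence is bounded on compact subsets of $s>0$.

\paragraph{(ii) Products are small.}
For $y>0$,
\begin{equation}\label{prod}
B_aB_{n-a}\le B_n\,\min\Big\{1,\ (n+1)^{1/2}\binom na^{-1/2}\Big\}.
\end{equation}
Indeed $B_aB_{n-a}$ is the weight of the partitions in which a given set of $a$ points is a union of parts. Average over all such sets, taking $0<a\le n/2$. A partition has at most $n/2$ parts, and a union of size $a$ uses at most $a/2$ of them. With $\zeta=a/(n-a)$, the number of such unions is at most $\zeta^{-a/2}(1+\zeta)^{n/2}\le\big((n+1)\binom na\big)^{1/2}$. This gives (\ref{prod}).

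\paragraph{(iii) Linearization.}
Let $\vartheta=x\partial_x$. Take a nontrivial equation $P(x,y,F,\vartheta F,\dots,\vartheta^JF)=0$ of minimal total degree in the $\vartheta^jF$. By minimality, the series
\[ \frac{\partial P}{\partial(\vartheta^jF)}=\sum_{a,b}L_{jab}\,x^ay^b \]
are not all zero. Since $\deg_yF_n\le n/2$, the quantity $b-a/2$ is bounded above when $L_{jab}\ne0$.

Let $A$ be a large integer, and extract the coefficient of $x^n$ from the equation, for $n$ large compared with $A$. It is a sum of terms proportional to $F_{n_1}\cdots F_{n_r}$, with $n_1+\dots+n_r=n-a_0$ and $0\le a_0\le\deg_xP$. The terms in which one index is at least $n-A$ add up to
\[ R_n=\sum_{a\le A}\sum_{j,b}L_{jab}\,y^b(n-a)^jF_{n-a}. \]
In every other term, the largest index and the sum of the remaining indices are both at least $A/2$. By (\ref{prod}), for $y\ge1$,
\[ |R_n|\le c_A\,y^c\,n^{c-A/4}\sum_{a_0\le\deg_xP}B_{n-a_0}, \]
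where $c$ does not depend on $A$. Now $R_n$ is the coefficient of $s^{n-A}/(n-A)!$ in $\mathcal M\Phi$, where
\[ \mathcal M=\sum_{a\le A}\sum_{j,b}L_{jab}\,y^b\,\partial_s^{A-a}(s\partial_s)^j . \]
In the Poisson model of (i), the moment of order $k$ of $n$ is $O(y^k)$. The finitely many small values of $n$ contribute only a polynomial in $y$. Therefore, locally uniformly in $s>0$,
\begin{equation}\label{small}
e^{-yV}\mathcal M\Phi=O_A\big(y^{2c+3A/4}\big).
\end{equation}

\paragraph{(iv) The limiting equation.}
Let $\beta$ be the maximum of $b-a+j$ over $L_{jab}\ne0$. It is attained by finitely many triples, all with $a\le A$ when $A$ is large. The Laurent polynomial
\[ \Pi(s,\xi)=\sum_{b-a+j=\beta}L_{jab}\,s^j\xi^{j-a} \]
is nonzero, since distinct triples give distinct monomials. Let $\mu$ be the least integer for which $\partial_\xi^\mu\Pi(s,V'(s))$ is not identically zero. Neither $\beta$ nor $\mu$ depends on $A$.

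Conjugation by $e^{yV}$ replaces $\partial_s$ by $\partial_s+yV'$. Thus
\[ e^{-yV}\mathcal M\,e^{yV}=\sum_{i\ge0}y^{A+\beta-i}\mathcal M_i , \]
where the $\mathcal M_i$ are differential operators with coefficients in $\mathbb C[s]$. Collecting the terms of highest total degree in $y$ and $\partial_s$, we see that the coefficient of $\partial_s^\mu$ in $\mathcal M_\mu$ is $(V')^A\,\partial_\xi^\mu\Pi(s,V')/\mu!$. This is not zero, so the first nonzero operator $\mathcal M_i$ has $i\le\mu$.

Choose $A$ with $A/4>2c+\mu-\beta$. Divide (\ref{small}) by $y^{A+\beta-i+N-1}$, integrate against a test function and use (\ref{limit}). We obtain $\mathcal M_i\psi=0$ on $s>0$. As $\psi$ is analytic, it solves a nonzero linear differential equation with polynomial coefficients.

\paragraph{(v) Infinitely many singularities.}
The function $D(s)$ is entire and symmetric in the roots of $Q$. It is therefore holomorphic wherever $V'(s)\ne0$, and it vanishes when $Q(2\pi\mathrm i\nu)=0$ for an integer $\nu\ne0$. For $s\ne0$ this condition reads
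\[ \sum_k\kappa_ks^k\,u_k(2\pi\mathrm i\nu)=0,\qquad u_k(r)=\sum_{j=0}^{k-2}\frac{r^{d-2-j}}{(k-1-j)!}. \]
For large $\nu$ the left side has at least two monomials in $s$, hence a root $s_\nu\ne0$. The polynomials $u_k$ are linearly independent, so no number equals $s_\nu$ for infinitely many $\nu$. Thus $D$ has infinitely many zeros with $sV'(s)\ne0$.

Since $N>1$, the analytic continuation of $\psi$ blows up at each of these zeros. But the equation $\mathcal M_i\psi=0$ has only finitely many singular points. This contradiction proves:

\begin{theorem}\label{T3}
Let $W$ be a polynomial with nonnegative coefficients, at least two of $\kappa_2,\kappa_3,\dots$ being positive, and let $0<\epsilon<1$. Then $Z(x,y;\epsilon)$ and its successive derivatives in $x$ are algebraically independent over $\mathbb C(x,y)$.
\end{theorem}

\noindent{\bf Remark.} By specialization, there is no equation with coefficients polynomial in $\epsilon$ either. Both ends of the interpolation are exceptions. At $\epsilon=0$ the GF is algebraic. At $\epsilon=1$ its coefficients obey $B_{n+1}=y\sum_k\binom n{k-1}\kappa_kB_{n+1-k}$. So the obstruction comes from the genus, unlike the one found by Klazar \cite{Kl} for the Bell numbers, where the parts are unbounded.

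\subsection{The topological recursion}
Let $W$ be a complex polynomial of degree $d\ge2$, take $y=1$, and write $Z=\sum_g\epsilon^gZ^{(g)}$. Put
\[ X(z)=\frac{1+W(z)}{z},\qquad S(z)=zW'(z)-W(z),\qquad\text{so that}\quad dX=(S-1)\frac{dz}{z^2}. \]
The genus $0$ solution is $x=1/X(z)$, $xZ^{(0)}(x)=z$. This is the spectral curve on which the recursion counts permutations \cite{Hock}. As usual, assume that the zeros of $dX$ are simple. This holds for generic $W$, and for $W=z^d$. Zuber's Theorem 1 \cite{Z} states that
\[ Z^{(1)}(x)=\frac{z^2W''(z)\,S}{2(1-S)^4\,(1-xW'(z))}. \]
As Hock observed \cite{Hock}, the associated differential is exact:
\[ \Omega=xZ^{(1)}(x)\,dX=-\frac{S\,dS}{2(1-S)^4}=d\Big(\frac{1-3S}{12(1-S)^3}\Big). \]

A genus $1$ differential produced by the topological recursion \cite{EO}, or by its blobbed version \cite{BS}, obeys the {\it linear loop equation}: its sum over the two sheets that meet at a zero of $dX$ is holomorphic there. If $\Omega$ does so, then $X\Omega$ has no residue at these zeros. After an integration by parts, the same holds for
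\[ \frac{1-3S}{z^2(1-S)^2}\,dz . \]
This form has no residue at $0$ either, since $S=O(z^2)$. It therefore has a rational primitive that is $O(z^{-d-1})$ at infinity, with at most simple poles at the $d+1$ zeros of $z(1-S)$. Such a function is a constant multiple of $1/(z(1-S))$, and the pole at $0$ shows that the constant is $-1$. Differentiating gives $1-S-zS'=1-3S$. Hence $S=\kappa_2z^2$ and $d=2$. We conclude:

\begin{theorem}\label{T4}
If $W$ is a polynomial of degree at least $3$ and the zeros of $dX$ are simple, then $\Omega$ violates the linear loop equation. The GFs of partitions are then not computed by the topological recursion, ordinary or blobbed, on the cover $X$, whatever the remaining initial data.
\end{theorem}

\section{Conclusion and perspectives}
Near the maximal genus, the increasing order of the parts has one effect on the law of the number of faces: it replaces $n$ by $n/D$. The same constant separates partitions from the exactly solvable models of maps.

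Several questions are not settled here. Theorem \ref{T1} stops at $f=n^{1/50}$. The exponent is not optimized, but the regime where both $f$ and $g$ are proportional to $n$ needs other arguments. Theorem \ref{T3} requires two part sizes. For a single size $d\ge3$ we have excluded recurrences in $N$, but not recurrences in $p$. Finally, Theorems \ref{T2} to \ref{T4} concern bounded parts, and say nothing about special non-polynomial weights.

\end{document}
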